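\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\newcommand{\SEF}{\mathrm{SEF}}
\newcommand{\FEF}{\mathrm{FEF}}
\newcommand{\slow}{\mathrm{slow}}
\newcommand{\fast}{\mathrm{fast}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\TO}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Slow and fast transfer operators]{A short proof of the isomorphism
between eigenspaces of slow and fast transfer operators for Hecke triangle
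groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hecke triangle group with a finite-dimensional unitary representation has a
slow family of transfer operators, related to automorphic functions, and a fast
family, related to the Selberg zeta function. Adam and Pohl proved that the
$1$-eigenfunctions of the fast operators correspond to those $1$-eigenfunctions
of the slow operators that obey a growth condition.

We give a short proof of their theorem, with one argument for all Hecke triangle
groups and for the full, even and odd operators. It uses no Lerch zeta
functions, no tessellations and no maximal domains of holomorphy. It also shows
that the holomorphy hypothesis on the slow eigenfunctions is automatic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Fuchsian Hecke triangle group, acting on the hyperbolic plane
$\mathbb H$, and let $\chi$ be a unitary representation of $\Gamma$ on a
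finite-dimensional space $V$. Two discretizations of the geodesic flow on
$\Gamma\backslash\mathbb H$ lead to two families of transfer operators
\cite{MP,Pinf,Podd,Prep}. The \emph{slow} operators $\TO_s^\slow$ are finite
sums. For cofinite $\Gamma$, trivial $\chi$ and $0<\Rea s<1$, their sufficiently
regular $1$-eigenfunctions are the period functions of Maass cusp forms. The
\emph{fast} operators $\TO_s^\fast$ are infinite sums, and $\det(1-\TO_s^\fast)$
is the Selberg zeta function of $(\Gamma,\chi)$. A comparison of the two
$1$-eigenspaces therefore links Laplace eigenfunctions to zeros of the zeta
function without the trace formula.

For $\PSL_2(\Z)$ the fast operator is essentially that of Mayer \cite{Mayer},
and the comparison is due to Lewis and Zagier \cite{LZ} and to Chang and Mayer
\cite{CM}. Adam and Pohl \cite{AP} settled the case of all Hecke triangle
groups, and with it a conjecture of M\"oller and Pohl \cite{MP}. Their results
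are as follows.

\begin{thmA}
Let $\Gamma$ be a Hecke triangle group of finite or infinite covolume, let
$\chi$ be a finite-dimensional unitary representation of $\Gamma$, and let
$\Rea s>0$, $s\neq\frac12$. The $1$-eigenspace of $\TO_s^\fast$ is isomorphic to
the space of real-analytic $1$-eigenfunctions of $\TO_s^\slow$ that have the
form $c/x+O(1)$ in a local coordinate $x$ at each parabolic fixed point of the
slow discretization.
\end{thmA}

\begin{thmB}
If $\chi$ is a unitary representation of the underlying reflection group, then
the same holds for the even operators $\TO_s^{\slow,+}$, $\TO_s^{\fast,+}$ and
for the odd operators $\TO_s^{\slow,-}$, $\TO_s^{\fast,-}$. For cofinite
$\Gamma$, the isomorphisms identify the subspaces $\SEF_s^{\omega,\dec,\pm}$ and
$\FEF_s^{\dec,\pm}$ defined by the smoothness conditions for period functions.
\end{thmB}

The precise statements are \cite[Theorems 3.5, 3.14, 3.15]{AP}, and they are
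recovered in Section~\ref{sec:proof} with the same explicit maps. At
$s=\frac12$ the fast operators have in general a pole.

The proof in \cite{AP} has two main parts. First, both kinds of eigenfunctions
are continued to half-planes or cut planes. This requires formulas for the
iterates of both operators and a study of the corresponding words by means of a
tessellation. Second, complete asymptotic expansions at the cusp are derived
from those of the Lerch zeta function, and a periodic error term is excluded by
separate arguments for $\Rea s$ greater than, equal to and less than $\frac12$.
Related results were obtained later by Bruggeman and Pohl \cite{BP} for infinite
covolume, and by Bruggeman, Choie and Pohl \cite{BCP} for the modular group with
real weights. These works use the one-sided averages of \cite{BM,BLZ}, which
again rest on Hurwitz or Lerch zeta functions.

We replace the second part by one elementary lemma. If $P$ is a parabolic term
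of the slow operator and $h$ is analytic at the cusp, then $u-Pu=h$ has exactly
one solution of the form $c/x+O(1)$. Existence follows from an absolutely
convergent series. Uniqueness follows from evaluating $u=P^nu$ at points
$x\asymp1/n$, in the same way for all values of $\Rea s$. The isomorphism is
then a computation of a few lines on real intervals. The first part is not
needed: the theorem requires only a thin neighborhood on the slow side, and an
application of the Schwarz--Pick lemma on the fast side.

The isomorphism maps are those of \cite{AP}. The algebra behind them is the
formal factorization $1-\TO^\slow=(1-\TO^\fast)(1-P)$, which is familiar for
induced interval maps \cite{PS,Isola}. Splitting off an explicit term to
continue a parabolic sum in $s$ goes back to \cite{Mayer}, and our choice of
this term amounts to the first step of Euler--Maclaurin or Abel summation.
Enlarging a domain of holomorphy through a functional equation is the
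bootstrapping of \cite{LZ}, and holomorphic contractions have been a standard
tool for transfer operators since \cite{Ruelle}. Our contribution is the
uniqueness argument and the reduction of the whole theorem to it. From the
literature on these operators we use only their definitions.

Section~\ref{sec:prelim} describes the structure shared by all the operators.
Section~\ref{sec:proof} proves the isomorphism for this structure and then
specializes it. Section~\ref{sec:remarks} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hecke triangle groups}
We regard elements of $\PGL_2(\R)$ as M\"obius maps, and set
\[
 S(x)=-1/x,\qquad T(x)=x+\ell,\qquad Q(x)=1/x,\qquad J(x)=-x.
\]
The Fuchsian Hecke triangle groups are $\Gamma=\langle S,T\rangle$ with
$\ell\geq2$ or $\ell=2\cos(\pi/q)$ for an integer $q\geq3$. The underlying
reflection group is $\langle\Gamma,Q\rangle$.

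\subsection{Actions and charts}
For $V$-valued functions $u$ we write
\[
 \alpha_s(g^{-1})u=|g'|^s\,\chi(g^{-1})\,u\circ g.
\]
A \emph{change of chart} by a real M\"obius map $\tau$ replaces $u$ by
$|\tau'|^s\,u\circ\tau$ and the map $g$ by $\tau^{-1}g\tau$, and leaves the
matrix coefficients unchanged. As usual, regularity at $\infty$ refers to a
chart in which this point is finite. A function on an interval with endpoint
$x_0$ has \emph{simple growth} at $x_0$ if, for some $c\in V$,
\[
 u(x)=\frac{c}{x-x_0}+O(1)\qquad(x\to x_0).
\]
This property does not depend on the chart. For $x_0=\infty$ it reads
$u(x)=cx^{1-2s}+O(x^{-2s})$. We write $C^\omega(K)$ for the $V$-valued functions
that are real-analytic on the interval $K$, including any endpoints that belong
to $K$.

\subsection{Transfer operators}\label{sec:data}
Each pair of operators in Theorems~A and~B is built from the following data, as
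we check in Sections~\ref{sec:q}--\ref{sec:full}.
\begin{itemize}
\item A compact interval $I\subsetneq P^1(\R)$, one or both of whose endpoints
are called \emph{cusps}. For $K\subseteq I$, let $K^*$ be $K$ without the cusps.
\item Finitely many nondegenerate compact intervals $I_i\subseteq I$, the
\emph{pieces}.
\item Finitely many real M\"obius maps $g$, the \emph{branches}. Each has a
coefficient $A_g\in\End(V)$ and an index $j(g)$ with $g(I)\subseteq I_{j(g)}$.
\end{itemize}
The data have three properties.
\begin{enumerate}[(P1)]
\item Each cusp lies in exactly one piece, and no piece contains two cusps. If
$I_i$ contains a cusp $x_i$, then there is a parabolic branch $p_i$ that fixes
$x_i$ and has a unitary coefficient.
\item Every branch maps $I^*$ into the interior of $I$. If $g(x)=x_i$ for a
branch $g$ and a point $x\in I$, then $g=p_i$ and $x=x_i$.
\item In some chart, $I$ is bounded and $|g'|\leq1$ on $I$ for all branches $g$.
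\end{enumerate}
Until Section~\ref{sec:q} we work in charts in which $I$ is bounded. Put
\[
 L_gu=|g'|^sA_g\,u\circ g,\qquad P_i=L_{p_i}.
\]
If $I_i$ contains no cusp, we set $P_i=0$ and regard the condition $g\neq p_i$
as void. By (P1) and (P2) we have $j(p_i)=i$ and
\begin{equation}\label{mapping}
 g(I^*)\subseteq I_{j(g)}^*\quad\text{for all $g$},\qquad
 g(I_i)\subseteq I_{j(g)}^*\quad\text{for $g\neq p_i$}.
\end{equation}

\subsubsection{Slow transfer operators}
The slow operator is $\TO_s^\slow=\sum_gL_g$. Let $\SEF_s$ be the space of
real-analytic solutions of $\varphi=\TO_s^\slow\varphi$ on the interior of $I$
that have simple growth at each cusp. By (P2), the right side of this equation
extends $\varphi$ to a solution in $C^\omega(I^*)$.

The space $\SEF_s^{\omega,\mathrm{as}}$ of \cite{AP} carries one more
requirement. The solution must extend holomorphically, as a solution, to a
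neighborhood of the interior of $I$ that is \emph{rounded} at the cusps. This
means that for each cusp the neighborhood contains an open disc whose diameter
is a subinterval of $I$ ending at that cusp. At $\infty$, such a disc is a right
half-plane. We will see that this requirement is always met.

\subsubsection{Fast transfer operators}
For $\Rea s>\frac12$ the fast operator acts on vectors $f=(f_i)$ by
\begin{equation}\label{fastdef}
 \big(\TO_s^\fast f\big)_i=\sum_{g\neq p_i}L_g\,G_{j(g)}f_{j(g)},
 \qquad G_j=\sum_{n=0}^\infty P_j^n .
\end{equation}
For other $s$, both $G_j$ and $\TO_s^\fast$ are defined by meromorphic
continuation. If $I_j$ contains no cusp, then $G_j=1$. The maps occurring in row
$i$ of \eqref{fastdef} are $\gamma=p_j^ng$, where $g\neq p_i$, $j=j(g)$ and
$n\geq0$, with only $\gamma=g$ if $I_j$ contains no cusp.

The operator acts on the Banach space $\B$ of vectors for which $f_i$ is
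continuous on $\overline{\E_i}$ and holomorphic on $\E_i$. Here the
$\E_i\supseteq I_i$ are bounded domains in $\C$ such that, for the maps $\gamma$
in row $i$,
\begin{enumerate}[(E1)]
\item $\gamma(\overline{\E_i})\subseteq\E_j$;
\item on one neighborhood of $\overline{\E_i}$, all these maps are free of
poles, and their weights $|\gamma'|^s$ continue holomorphically from $I_i$.
\end{enumerate}
Condition (E1) is from \cite[Section 2.7.2]{AP}. Condition (E2), tacit there,
gives the terms of \eqref{fastdef} a meaning on $\overline{\E_i}$. We allow any
such family, in any chart, and set $\FEF_s=\{f\in\B\mid f=\TO_s^\fast f\}$.

\section{Proof of Theorems~A and B}\label{sec:proof}

\subsection{Statement of the main theorem}
We fix data as in Section~\ref{sec:data}, and assume throughout that
\begin{equation}\label{range}
 \sigma:=\Rea s>0,\qquad\text{and $s\neq\tfrac12$ if some $A_{p_i}$ has the
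 eigenvalue $1$.}
\end{equation}

\begin{thm}\label{main}
The formulas
\begin{equation}\label{maps}
 f_i=(1-P_i)\varphi,\qquad \varphi=G_if_i\qquad\text{on $I_i^*$}
\end{equation}
determine mutually inverse isomorphisms between $\SEF_s$ and $\FEF_s$.
Moreover, $\SEF_s=\SEF_s^{\omega,\mathrm{as}}$.
\end{thm}

We first characterize $G_i$, then prove the isomorphism on real intervals, and
finally pass to complex neighborhoods.

\subsection{The equation at a cusp}\label{sec:cusp}
Let $I_i$ contain a cusp. After a translation and a reflection we have
$I_i=[0,\beta]$, $x_i=0$ and $p_i(x)=x/(1+\lambda x)$. Here $\lambda>0$, since
$p_i(I_i)\subseteq I_i$. With $P=P_i$ and the unitary map $U=A_{p_i}$,
\begin{equation}\label{iterate}
 P^nu(x)=(1+n\lambda x)^{-2s}\,U^n\,u\Big(\frac{x}{1+n\lambda x}\Big).
\end{equation}

\begin{lemma}\label{cusp}
For each $h\in C^\omega([0,\beta])$ there is exactly one
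$u\in C^\omega((0,\beta])$ with simple growth at $0$ and $u-Pu=h$. It extends
holomorphically to a half-disc $H=\{|z|<\eps,\ \Rea z>0\}$. The continuation of
$G_ih$ is holomorphic in $s$ on the range \eqref{range}, and $u=G_ih$.
\end{lemma}

\begin{proof}
\emph{Uniqueness.} Suppose that $u=Pu$ and $u(x)=c/x+O(1)$. The function
$F(x)=xu(x)$ tends to $c$ as $x\to0$, and \eqref{iterate} gives
\[
 F(x)=(1+n\lambda x)^{1-2s}\,U^n\,F\Big(\frac{x}{1+n\lambda x}\Big).
\]
Put $x=t/(n\lambda)$ and let $n\to\infty$. Since $U$ is unitary, we obtain
\[
 \lim_{n\to\infty}U^nc=(1+t)^{2s-1}c\qquad\text{for every $t>0$.}
\]
The left side does not depend on $t$, so $c=0$ if $s\neq\frac12$. If
$s=\frac12$, the limit gives $Uc=c$, and $c=0$ by \eqref{range}. Thus $u$ is
bounded, and for fixed $x$ we have $u(x)=P^nu(x)=O(n^{-2\sigma})$. Hence $u=0$.

\emph{Existence.} Since $V=\ker(1-U)\oplus(1-U)V$, we can write
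$h(0)=v+(1-U)d$ with $Uv=v$. Set
\begin{equation}\label{approx}
 w(x)=\frac{v}{(2s-1)\lambda x}+d,
\end{equation}
omitting the first term if $v=0$. Then
\[
 (1-P)w(x)=\frac{1-(1+\lambda x)^{1-2s}}{(2s-1)\lambda x}\,v
 +d-(1+\lambda x)^{-2s}Ud
\]
is analytic on $[0,\beta]$ and takes the value $h(0)$ at $0$. So $r=h-(1-P)w$ is
analytic on $[0,\beta]$ and vanishes at $0$. For small $\eps$, independent of
$s$, it follows that $r(z)=O(|z|)$ on $(0,\beta]\cup H$.

The map $p_i$ sends this set into itself, and on it
$|1+n\lambda z|\geq(1+n\lambda|z|)/\sqrt2$ and $|\arg(1+n\lambda z)|<\pi/2$.
Hence \eqref{iterate} and comparison with an integral give
\[
 \sum_{n=0}^\infty|P^nr(z)|\ll\sum_{n=0}^\infty
 \frac{|z|}{(1+n\lambda|z|)^{2\sigma+1}}\leq|z|+\frac1{2\sigma\lambda}.
\]
The convergence is locally uniform in $z$ and $s$. Therefore
\[
 u=w+\sum_{n=0}^\infty P^nr
\]
has simple growth, is holomorphic on $H$, and depends holomorphically on $s$. It
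satisfies $(1-P)u=(1-P)w+r=h$, and so
\begin{equation}\label{telescope}
 u=\sum_{n<M}P^nh+P^Mu\qquad(M\geq1).
\end{equation}
For large $M$ the map $p_i^M$ sends $(0,\beta]$ into $H$, so
$u\in C^\omega((0,\beta])$. If $\sigma>\frac12$, then
$P^Mu(x)=O(M^{1-2\sigma})\to0$, so $u=\sum_{n\geq0}P^nh$. Thus $u$ is the
continuation of this series.
\end{proof}

In particular, $G_i$ does not depend on the chart.

\subsection{The isomorphism on real intervals}
Let $\FEF_s^\omega$ be the space of vectors $f=(f_i)$ with
$f_i\in C^\omega(I_i)$ and
\begin{equation}\label{fasteq}
 f_i=\sum_{g\neq p_i}L_g\,G_{j(g)}f_{j(g)}\qquad\text{on $I_i$}.
\end{equation}

\begin{prop}\label{real}
The formulas \eqref{maps} determine mutually inverse isomorphisms between
$\SEF_s$ and $\FEF_s^\omega$.
\end{prop}

\begin{proof}
Let $\varphi\in\SEF_s$. Then
\[
 f_i:=(1-P_i)\varphi=\sum_{g\neq p_i}L_g\varphi,
\]
and by \eqref{mapping} the sum is analytic on all of $I_i$. We have
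$\varphi=G_if_i$ on $I_i^*$, by Lemma~\ref{cusp} if $I_i$ contains a cusp and
trivially otherwise. Inserting this into the sum gives \eqref{fasteq}. If $f=0$,
then $\varphi$ vanishes on every $I_i^*$, and so
$\varphi=\TO_s^\slow\varphi=0$. Thus $\varphi\mapsto f$ is injective.

Conversely, let $f\in\FEF_s^\omega$. Put $u_i=G_if_i$ and define
\begin{equation}\label{global}
 \varphi=\sum_gL_gu_{j(g)}.
\end{equation}
By \eqref{mapping}, $\varphi\in C^\omega(I^*)$. On $I_i^*$, equation
\eqref{fasteq} gives $\varphi=f_i+P_iu_i=u_i$. Hence $\varphi$ has simple growth
at the cusps, \eqref{global} says that $\varphi=\TO_s^\slow\varphi$, and
$(1-P_i)\varphi=f_i$.
\end{proof}

\subsection{Complex neighborhoods}

\begin{lemma}\label{slowext}
We have $\SEF_s=\SEF_s^{\omega,\mathrm{as}}$.
\end{lemma}

\begin{proof}
We use the chart from (P3). Let $\mathcal U$ be the union of all open discs
whose diameter is a subinterval of $I$ of length at most $\delta$. This is a
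rounded neighborhood of the interior of $I$. A branch $g$ maps the disc with
diameter $K$ to the disc with diameter $g(K)$, so
$g(\mathcal U)\subseteq\mathcal U$ by (P3). Its weight has the form
$(ax+b)^{-2s}$ with $ax+b>0$ on $I$, and so is holomorphic on $\mathcal U$.

Any $\varphi\in\SEF_s$ is analytic on $I^*$. By Proposition~\ref{real} and
Lemma~\ref{cusp} it is holomorphic on a half-disc at each cusp. So it is
holomorphic on $\mathcal U$ for small $\delta$, and the functional equation
holds there by the identity theorem.
\end{proof}

For the fast side we use the Schwarz--Pick lemma \cite[Theorem 2.11]{Milnor}: a
holomorphic map between bounded plane domains does not increase the hyperbolic
metric, and it strictly decreases this metric at every point unless it is a
covering map.

\begin{lemma}\label{fastext}
Every $f\in\FEF_s^\omega$ extends to an element of $\B$.
\end{lemma}

\begin{proof}
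Let $g\neq p_i$ be a branch for which $I_j$, $j=j(g)$, contains a cusp.
Normalize this cusp as in Section~\ref{sec:cusp}. The poles
$g^{-1}(-1/(n\lambda))$ of $p_j^ng$ converge to $g^{-1}(0)$, so by (E2) the map
$g$ has no zero on $\overline{\E_i}$. Since $1/(p_j^ng)=1/g+n\lambda$, the sets
$p_j^ng(\overline{\E_i})$ shrink to the cusp and eventually lie in any given
half-disc $H$. This has two consequences.

First, \eqref{telescope} turns \eqref{fasteq} into a finite sum
\begin{equation}\label{finite}
 f_i=k_i+\sum_{g\neq p_i}\sum_{n<M}L_gP_{j(g)}^nf_{j(g)},\qquad
 k_i=\sum_{g\neq p_i}L_gP_{j(g)}^MG_{j(g)}f_{j(g)},
\end{equation}
and by Lemma~\ref{cusp} we can fix $M$ so that each $k_i$ is holomorphic near
$\overline{\E_i}$.

Second, all the images in (E1) lie in one compact set $K_j\subset\E_j$. Remove
from $\E_j$ a point outside $K_j$. Each $\gamma\colon\E_i\to\E_j$ factors
through the inclusion of this punctured domain, which strictly decreases the
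hyperbolic metric, uniformly on $K_j$. So all the maps $\gamma$ contract
hyperbolic distances by a common factor $\kappa<1$.

Let $W_i(\rho)$ be the domain of points in $\E_i$ at hyperbolic distance less
than $\rho$ from $I_i$. As $\gamma(I_i)\subseteq I_j$, we have
$\gamma(W_i(\rho/\kappa))\subseteq W_j(\rho)$. So if every $f_j$ is holomorphic
on $W_j(\rho)$, which is true for small $\rho$, then \eqref{finite} extends
every $f_i$ to $W_i(\rho/\kappa)$. By induction $f_i$ extends to $\E_i$. One
more application of \eqref{finite}, with (E1), extends it continuously to
$\overline{\E_i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $f\in\B$ and $x\in I_i$. The value $(\TO_s^\fast f)_i(x)$ equals the right
side of \eqref{fasteq} at $x$ for $\sigma>\frac12$. By Lemma~\ref{cusp} and
continuation in $s$, it does so on the whole range \eqref{range}. Since $\E_i$
is connected, the identity theorem shows that $f$ is determined by its
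restriction to the pieces, and that $f\in\FEF_s$ if and only if this restriction
lies in $\FEF_s^\omega$. By Lemma~\ref{fastext}, restriction is therefore an
isomorphism $\FEF_s\to\FEF_s^\omega$. Proposition~\ref{real} and
Lemma~\ref{slowext} now give the theorem.\qed

\medskip
It remains to list the data of the operators in Theorems~A and~B. We write
$N_i=P_iG_i=G_i-1$ for the continuation of $\sum_{n\geq1}P_i^n$. In every case
the coefficients of the parabolic branches are values of $\chi$, or direct sums
of such values, and hence unitary.

\subsection{Isomorphism for $\ell=2\cos(\pi/q)$}\label{sec:q}
Let $\xi_k=\sin(k\pi/q)/\sin(\pi/q)$ and $t_k=\xi_k/\xi_{k+1}$, so that
$0=t_0<t_1=1/\ell<\dots<t_{q-1}=\infty$. For $1\leq k\leq q-1$ we have
$\xi_k\geq1$, and
\[
 h_k(x)=\frac{\xi_kx+\xi_{k-1}}{\xi_{k+1}x+\xi_k}
\]
is the element of $\Gamma$ called $g_{-k}^{-1}$ in \cite{AP}. It has determinant
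$1$ and maps $[0,\infty]$ increasingly onto $[t_{k-1},t_k]$. Let
$\nu=\lfloor q/2\rfloor$, and let $e_k=\frac12$ if $k=q/2$ and $e_k=1$
otherwise. The even and odd slow operators are
\[
 \TO_s^{\slow,\pm}=\sum_{k=1}^{\nu}e_k
 \big(\alpha_s(h_k^{-1})\pm\alpha_s(Qh_k^{-1})\big).
\]
For odd $q$ take $I=[0,t_\nu]=[0,1]$. For even $q$ the operators act on
functions on $(0,b)$ for any $b\geq t_\nu$, and we take $I=[0,b]$. The branches
are $h_k$ and $h_kQ$ for $1\leq k\leq\nu$. The only cusp is $0$, with parabolic
branch $h_1(x)=x/(1+\ell x)$. The pieces are $I_{-1}=[0,t_1]$, for the branches
with $k=1$, and $I_0=[t_1,t_\nu]$, for those with $k\geq2$. The piece $I_0$ is
absent if $q=3$.

Property (P1) is clear. All branches map $(0,\infty)$ into $(0,t_\nu)$, and only
$h_1$ sends $0$ to $0$, which gives (P2). The derivatives have moduli
$(\xi_{k+1}x+\xi_k)^{-2}$ and $(\xi_kx+\xi_{k+1})^{-2}$. As $\nu+1\leq q-1$,
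this gives (P3). With $R=\sum_{k=2}^\nu e_k\alpha_s(h_k^{-1})$, the operator
\eqref{fastdef} on vectors $(f_0,f_{-1})^\top$ is
\[
 \TO_s^{\fast,\pm}=
 \begin{pmatrix}
 (1\pm\alpha_s(Q))R&(1\pm\alpha_s(Q))N_{-1}\\
 (1\pm\alpha_s(Q))R&\pm\alpha_s(Q)N_{-1}
 \end{pmatrix},
\]
as in \cite[Sections 3.1, 3.2]{AP}. For even $q$, the domain $\E_0$ is
introduced there as a neighborhood of $[t_1,1]$. But $h_\nu Q$ occurs in both
rows and maps $[0,1]$ onto $[1,t_\nu]$, so (E1) forces $\E_0\supseteq I_0$. The
Banach spaces are thus the same, and Theorem~\ref{main} gives the isomorphism
\[
 f_0=\varphi|_{I_0},\qquad f_{-1}=\big(1-\alpha_s(h_1^{-1})\big)\varphi,\qquad
 \varphi|_{I_{-1}^*}=(1+N_{-1})f_{-1}.
\]

The space $\SEF_s^{\omega,\dec,\pm}$ consists of the real-analytic slow
$1$-eigenfunctions $\varphi$ for which $\varphi$ on the right of $0$ and
$\mp\alpha_s(J)\varphi$ on the left of $0$ join to a smooth function. Such a
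$\varphi$ is bounded near $0$, so it lies in $\SEF_s$. The subspace
$\FEF_s^{\dec,\pm}$ of $\FEF_s$ is defined by the same condition on
$(1+N_{-1})f_{-1}$. This function is $\varphi$, so the two subspaces correspond.

\subsection{Isomorphism for the Theta group and the non-cofinite groups}
\label{sec:large}
For $\ell\geq2$ we have $I=[-1,\infty]$ and
\[
 \TO_s^{\slow,\pm}=\alpha_s(T^{-1})+\alpha_s(T^{-1}S)\pm\alpha_s(T^{-1}SJ).
\]
The branches are
\begin{equation}\label{three}
 x\mapsto x+\ell,\qquad x\mapsto-\frac1{x+\ell},\qquad x\mapsto\frac1{x+\ell}.
\end{equation}
They map $I$ onto $[\ell-1,\infty]$, $[-\frac1{\ell-1},0]$ and
$[0,\frac1{\ell-1}]$. Properties (P1) and (P2) can be read off from these
images in both cases below. In the coordinate
$y=1/(x+\ell)\in[0,\frac1{\ell-1}]$ the branches become $y/(1+\ell y)$,
$1/(\ell-y)$ and $1/(\ell+y)$. All three denominators are at least $1$, which
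gives (P3).

\subsubsection{The Theta group}
For $\ell=2$ the cusps are $\infty$ and $-1$, fixed by the first and the second
branch. The pieces are $I_a=[-1,0]$, $I_b=[0,1]$ and $I_c=[1,\infty]$. With
$R=\pm\alpha_s(T^{-1}SJ)$, the operator \eqref{fastdef} is
\[
 \TO_s^{\fast,\pm}=
 \begin{pmatrix}0&R&N_c\\N_a&R&N_c\\N_a&R&0\end{pmatrix},
\]
and Theorem~\ref{main} gives the isomorphism of \cite[Theorem 3.14]{AP}.

Here $\SEF_s^{\omega,\dec,\pm}$ is defined by three smoothness conditions. The
functions $\varphi\pm\alpha_s(Q)\varphi$ on $(0,\infty)$ and
$-\alpha_s(S)\varphi\mp\alpha_s(J)\varphi$ on $(-\infty,0)$ must join smoothly
at $0$. The functions $\varphi$ on $(-1,\infty)$ and
$\mp\alpha_s(T^{-1}J)\varphi$ on $(-\infty,-1)$ must join smoothly at $-1$ and
at $\infty$. The last two conditions imply simple growth, with $c=0$, so
$\varphi\in\SEF_s$. The subspace $\FEF_s^{\dec,\pm}$ is defined by the same
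three conditions, with each occurrence of $\varphi$ replaced by one of
$G_af_a$, $f_b$, $G_cf_c$, continued analytically where necessary. All three are
restrictions of $\varphi$, so the subspaces correspond.

\subsubsection{The non-cofinite groups}
For $\ell>2$ the only cusp is $\infty$, and the pieces are $I_1=[-1,1]$ and
$I_2=[\ell-1,\infty]$. With $R=\alpha_s(T^{-1}S)\pm\alpha_s(T^{-1}SJ)$, the
operator \eqref{fastdef} is
\[
 \TO_s^{\fast,\pm}=\begin{pmatrix}R&N_2\\R&0\end{pmatrix},
\]
and Theorem~\ref{main} gives \cite[Theorem 3.15]{AP}. On the gap between the
pieces, $\varphi$ is given by \eqref{global}. This completes the proof of
Theorem~B.\qed

\subsection{Isomorphism for the full operators}\label{sec:full}
Now let $\chi$ be a representation of $\Gamma$ only. The full operators are
those of \cite{MP,Pinf,Prep}.

For $\ell=2\cos(\pi/q)$ we have
$\TO_s^\slow=\sum_{k=1}^{q-1}\alpha_s(h_k^{-1})$ on $I=[0,\infty]$. The cusps
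are $0$ and $\infty$, with parabolic branches $h_1$ and $h_{q-1}=T$. The pieces
are $[0,1/\ell]$, $[1/\ell,\ell]$ and $[\ell,\infty]$, the middle one being
absent if $q=3$. Properties (P1) and (P2) follow from $h_k(I)=[t_{k-1},t_k]$.
Property (P3) holds in the coordinate $y=x/(1+x)\in[0,1]$, where the derivative
of $h_k$ is
\[
 \big((\xi_k+\xi_{k+1})y+(\xi_{k-1}+\xi_k)(1-y)\big)^{-2}\leq1 .
\]

For $\ell\geq2$ the slow operator acts on pairs of functions $\varphi_1$ on
$(-1,\infty)$ and $\varphi_2$ on $(-\infty,1)$ by
\[
 \TO_s^\slow=
 \begin{pmatrix}
 \alpha_s(T^{-1})+\alpha_s(T^{-1}S)&\alpha_s(T^{-1}S)\\
 \alpha_s(TS)&\alpha_s(T)+\alpha_s(TS)
 \end{pmatrix}.
\]
Identify such a pair with the $V\oplus V$-valued function
$x\mapsto(\varphi_1(x),\varphi_2(-x))$ on $(-1,\infty)$, and pair the components
on the fast side in the same way. We obtain the data of
Section~\ref{sec:large}, except that the branches \eqref{three} now have the
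coefficients
\[
 \begin{pmatrix}\chi(T^{-1})&0\\0&\chi(T)\end{pmatrix},\quad
 \begin{pmatrix}\chi(T^{-1}S)&0\\0&\chi(TS)\end{pmatrix},\quad
 \begin{pmatrix}0&\chi(T^{-1}S)\\\chi(TS)&0\end{pmatrix}.
\]
In both cases the fast operator, which is obtained by inducing on the parabolic
branches, is \eqref{fastdef}. So Theorem~\ref{main} gives Theorem~A.\qed

\section{A few remarks}\label{sec:remarks}

\begin{enumerate}[(a)]
\item Theorem~\ref{main} is slightly stronger than the results of \cite{AP}. It
assumes no holomorphic extension of the slow eigenfunctions, and it includes
$s=\frac12$ when no parabolic coefficient has a nonzero fixed vector.
\item By \eqref{approx}, the vector $c$ in $\varphi(x)=c/x+O(1)$ is fixed by
$U$, and $(2s-1)\lambda c$ is the orthogonal projection of $f_i(0)$ to
$\ker(1-U)$. This recovers \cite[Corollary 3.13]{AP}.
\item The maximal domains of holomorphy and the complete asymptotic expansions
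in \cite[Propositions 3.7, 3.8, 3.10]{AP} are of independent interest. They are
not part of the isomorphism theorems, and we have neither used nor reproved
them.
\item The group enters only through (P1)--(P3), and (P3) is used only in
Lemma~\ref{slowext}. The coefficients of the non-parabolic branches may be
arbitrary matrices.
\end{enumerate}

\end{document}
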